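\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\cal E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tt}{\mbox{$(T_t)_{t>0}$}}
\newcommand{\Dl}{D_{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}

\newtheorem{defn}{{\it DEFINITION}}
\newtheorem{theo}[defn]{{\it THEOREM}}
\newtheorem{lem}[defn]{{\it LEMMA}}
\newtheorem{prop}[defn]{{\it PROPOSITION}}
\newtheorem{cor}[defn]{{\it COROLLARY}}
\newtheorem{rem}[defn]{{\it REMARK}}
\newtheorem{exam}[defn]{{\it EXAMPLE}}
\newenvironment{proof}{\par\noindent{\it Proof }}{\hfill$\Box$\par\medskip}

\begin{document}
\noindent
{\Large\bf Optimal recurrence criteria for generalized Dirichlet forms}

\bigskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small{\bf Abstract.} We characterize the recurrence of divergence free first order perturbations of energy forms on an open or closed subset of $\R^d$, with possibly unbounded and discontinuous coefficients and without any irreducibility assumption. From the characterization we obtain a test in terms of the volume growth $v_1$ of the energy form and the volume growth $v_2$ of the drift. Recurrence holds if, for every $\eps>0$, the integral of $r/v_1(r)$ over $\{v_2(r)\le\eps r^2\}$ diverges. The test cannot be improved: in each dimension $d\ge2$, every pair of non-decreasing bounds that violates it is obeyed by a transient diffusion with smooth coefficients. For uniformly elliptic operators in the plane we also determine exactly which bounds on $v_2$ force recurrence. In particular, planar Brownian motion with a divergence free drift of order $(\log|x|)^{\beta}/|x|$ is always recurrent if and only if $\beta\le 1/2$. Applications to Muckenhoupt weights are given.}

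\section{Introduction}\label{s1}
A symmetric diffusion is recurrent exactly when it admits cut-off functions of small energy \cite[Theorem 1.6.3]{FOT}, and moderate volume growth is enough to produce them \cite[Theorem 3]{Stu}. Neither statement survives the addition of a divergence free drift, as Brownian motion with constant drift on the line shows. The purpose of this paper is to find out precisely what has to be required of the drift.

We work in the framework of Gim and Trutnau \cite{GT}, which builds on \cite{St}. Its main instance is a generalized Dirichlet form on $L^2(E,\mu)$, $E\subset\R^d$, $d\mu=\varphi\,dx$, that extends
\begin{equation}\label{form}
\E(f,g)=\int_E\langle A\nabla f,\nabla g\rangle d\mu-\int_E\langle B,\nabla f\rangle g\,d\mu ,
\end{equation}
where $B\in L^2_{loc}(E,\R^d,\mu)$ is $\mu$-divergence free. Given an exhaustion function $\rho$, for instance $\rho(x)=|x|$ on $\R^d$, put
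\begin{equation}\label{v12}
v_1(r):=\int_{\{\rho<r\}}\langle A\nabla\rho,\nabla\rho\rangle d\mu,\qquad
v_2(r):=\int_{\{\rho<r\}}\rho\,|\langle B,\nabla\rho\rangle|\,d\mu .
\end{equation}
By \cite[Theorem 21]{GT}, $\E$ is not transient if
\begin{equation}\label{old}
a_n:=\int_1^n\frac{r\,dr}{v_1(r)+v_2(r)}\longrightarrow\infty\quad\text{and}\quad\frac{\log(v_2(n)\vee1)}{a_n}\longrightarrow0,
\end{equation}
and it is recurrent if in addition it is strictly irreducible. Strict irreducibility has since been established under regularity assumptions on the coefficients (see \cite{LST}). Recently Pessoa, Pigola and Setti \cite{PPS} treated smooth drifts on Riemannian manifolds. They characterized recurrence by a non-variational capacity and by a Green formula. They also proved it on complete manifolds when $B\in L^2(\mu)$ and $\int^\infty dr/v_1'(r)=\infty$.

In Section \ref{s2} we show that strict irreducibility can be removed from the abstract criterion \cite[Corollary 8(b)]{GT} (see Theorem \ref{abstract}). In Section \ref{s3} we give necessary and sufficient conditions for the recurrence of (\ref{form}) (see Theorem \ref{char}). One of them says that recurrence fails exactly when there are a bounded function $u$ and a vector field $J$, both of finite energy, such that the $\mu$-divergence of $J+uB$ is integrable with non-zero integral. For $B=0$ this is the Kelvin--Nevanlinna--Royden criterion of \cite{LS}. Theorem \ref{char} is also related to earlier variational principles for non-reversible processes. We mention the mini-max criterion of \cite{Pi} and the Dirichlet and Thomson principles of \cite{GL,LMS}, which concern Markov chains or regular coefficients. Proving transience by means of a trial function is the idea behind the resolvent bound \cite[Theorem 4.1]{KLO}, as used in \cite{BP}.

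Our main results are in Subsection \ref{s31}. We prove that $\E$ is recurrent if
\begin{equation}\label{new}
\int_{\{r\,:\,v_2(r)\le\eps r^2\}}^{\infty}\frac{r}{v_1(r)}\,dr=\infty\quad\text{for every }\eps>0
\end{equation}
(see Theorem \ref{main}). Thus Sturm's test remains valid as soon as $v_2(r)=o(r^2)$, whereas for $v_1(r)\asymp r^2$ condition (\ref{old}) requires $v_2(r)=r^{o(1)}$. Theorem \ref{main} contains (\ref{old}) as well as the volume test of \cite{PPS} (cf. Remark \ref{compare}). Moreover, (\ref{new}) is optimal for all growth rates, regular or not. A pair of non-decreasing upper bounds for $v_1,v_2$ forces recurrence \emph{if and only if} it satisfies (\ref{new}) (see Theorem \ref{optimal}).

More drift is allowed when the symmetric part is known. For uniformly elliptic operators in the plane we again find all bounds on $v_2$ that force recurrence (see Theorem \ref{plane}). For regular bounds the condition is $\int^\infty r^3(r^4+v_2(r)^2)^{-1}dr=\infty$. In general it is not an integral test, as it also involves a total variation (cf. Example \ref{bv}).

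Subsection \ref{s32} contains the counterexamples behind the two optimality statements, and applications to Muckenhoupt weights. There the condition $\langle B,x\rangle=O(|x|^{-2})$ of \cite{GT} for the critical power weight is replaced by $\langle B,x\rangle=O(\sqrt{\log|x|})$, and the power of the logarithm is sharp. The proofs of two lemmas are deferred to Section \ref{s4}.

\section{A general criterion without irreducibility}\label{s2}
Let $E$ be a Hausdorff space whose Borel $\sigma$-algebra is generated by the continuous functions, and let $\mu$ be a $\sigma$-finite Borel measure. We write $(\ ,\ )$ for the inner product of $L^2(E,\mu)$. A subscript $b$ selects the bounded elements of a function space, and a subscript $0$ those of compact support. Relations between functions are understood $\mu$-a.e.

Let \Tt\ be a $C_0$-semigroup of contractions on $L^2(E,\mu)$ which is sub-Markovian together with its adjoint. This is the case for a generalized Dirichlet form satisfying (H1) and (H2) of \cite{GT}. Denote the generator by $(L,D(L))$ and the resolvent by $(G_\alpha)_{\alpha>0}$. The semigroup and the resolvent extend to $L^1(E,\mu)$, and for $0\le f\in L^1(E,\mu)$ we put $Gf:=\lim_{\alpha\downarrow0}G_\alpha f\le\infty$.

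\begin{defn}
\Tt\ is called recurrent if $\mu(0<Gf<\infty)=0$ for all $0\le f\in L^1(E,\mu)$, and transient if $Gf<\infty$ for some $0<f\in L^1(E,\mu)$. A measurable set $S$ is weakly invariant if $T_t(f1_S)=0$ outside $S$ for all $t>0$, $f\in L^2(E,\mu)$. \Tt\ is strictly irreducible if every such set is null or has null complement.
\end{defn}

The following consequence of the maximum principle is essentially known (cf. \cite[Section 2]{BCR}).

\begin{lem}\label{bounded}
Suppose that \Tt\ is not recurrent, and let $(F_m)_{m\ge1}$ be measurable sets increasing to $E$. Then there is $0\le g\in L^1(E,\mu)_b$, vanishing outside some $F_m$, with $\int_E g\,d\mu=1$ and $Gg\in L^\infty(E,\mu)$.
\end{lem}
\begin{proof}
Take $0\le f\in L^1(E,\mu)$ with $\mu(0<Gf<\infty)>0$. On the set where $G_1f$ vanishes, so do all $T_tf$, and hence $Gf$. Therefore
$$S:=F_m\cap\{G_1f\ge1/m,\ Gf\le m\}$$
has positive measure for some $m$. This measure is finite since $G_1f$ is integrable. Let $g_0:=1_S/m\le G_1f$. For $\alpha<1$ the resolvent equation gives $(1-\alpha)G_\alpha g_0\le G_\alpha f-G_1f\le Gf$. So $Gg_0\le m$ on $S$.

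Fix $\alpha>0$ and put $u:=G_\alpha g_0$, $z:=(u-m)^+$. Then $z=0$ on $S$, and
$$(T_tu-u,z)=(T_tz-z,z)+\int_E(T_t(u\wedge m)-m)z\,d\mu\le0 .$$
Thus $(Lu,z)\le0$ and $\alpha(u,z)\le(g_0,z)=0$. It follows that $u\le m$ for every $\alpha$, and it remains to normalize $g_0$.
\end{proof}

Now assume (H3) of \cite{GT}. That is, there are a Dirichlet form $(\E^0,D(\E^0))$ satisfying the strong sector condition, with $D(L)_b\subset D(\E^0)$, and a linear operator $(N,D(N))$ such that
\begin{equation}\label{H3}
(-Lu,v)=\E^0(u,v)+\int_EuNv\,d\mu,\qquad\E^0(u,u)\le(-Lu,u)
\end{equation}
for $u\in D(L)_b$, $v\in D(N)\cap D(\E^0)$. The extended Dirichlet space consists of the a.e.\ limits of $\E^0$-Cauchy sequences, and $\E^0$ extends to it by continuity.

\begin{theo}\label{abstract}
Let $\chi_n\in D(N)\cap D(\E^0)$ satisfy $N\chi_n\in L^1(E,\mu)$, $0\le\chi_n\le1$ and $\chi_n\to1$. Suppose that
$$\lim_{n\to\infty}\Big(\E^0(u,\chi_n)+\int_EuN\chi_n\,d\mu\Big)=0$$
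for every bounded $u\ge0$ in the extended Dirichlet space. Then \Tt\ is recurrent.
\end{theo}
\begin{proof}
Otherwise take $g$ from Lemma \ref{bounded}. The argument of \cite[Theorem 7]{GT} does not need $g$ to be strictly positive. Indeed, by (\ref{H3}) the functions $u_\alpha:=G_\alpha g$ satisfy
$$\E^0(u_\alpha,u_\alpha)+\alpha(u_\alpha,u_\alpha)\le(g,u_\alpha)\le\|Gg\|_\infty .$$
Hence $\alpha u_\alpha\to0$ in $L^2(E,\mu)$ as $\alpha\downarrow0$. By the Banach--Saks theorem, the Ces\`aro means of some sequence $(u_{\alpha_j})$, $\alpha_j\downarrow0$, are $\E^0$-Cauchy. They converge boundedly to $u:=Gg$, which therefore lies in the extended space. Averaging the identities
$$(g-\alpha_ju_{\alpha_j},\chi_n)=\E^0(u_{\alpha_j},\chi_n)+\int_Eu_{\alpha_j}N\chi_n\,d\mu$$
over $j$ gives $(g,\chi_n)=\E^0(u,\chi_n)+\int_EuN\chi_n\,d\mu$. Letting $n\to\infty$ we get $1=0$.
\end{proof}

\section{Recurrence on Euclidean space}\label{s3}
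The standing assumptions of this section are those of \cite[Section 3]{GT}. The set $E\subset\R^d$ is open, or closed with $dx(\partial E)=0$. In the closed case $C_0^\infty(E)$ consists of the restrictions of functions in $C_0^\infty(\R^d)$. We have $d\mu=\varphi\,dx$ with $0<\varphi\in L^1_{loc}(E,dx)$. The matrix $A$ has entries in $L^1_{loc}(E,\mu)$, and its symmetric part $\widetilde A$ is locally bounded and locally uniformly positive definite. The form
$$\E^0(f,g):=\int_E\langle A\nabla f,\nabla g\rangle d\mu,\qquad f,g\in C_0^\infty(E),$$
is closable on $L^2(E,\mu)$ and satisfies $\E^0(f,g)^2\le K^2\E^0(f,f)\E^0(g,g)$ for some constant $K$. The generator $L^0$ of its closure $(\E^0,D(\E^0))$ satisfies
\begin{itemize}
\item[(C)] $D(L^0)_{0,b}$ is dense in $L^1(E,\mu)$.
\end{itemize}
Finally, $B\in L^2_{loc}(E,\R^d,\mu)$ and
\begin{equation}\label{div}
\int_E\langle B,\nabla f\rangle d\mu=0,\qquad f\in C_0^\infty(E).
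\end{equation}

For a relatively compact open subset $V$ of $E$, let $D(\E^{0,V})$ be the closure in $D(\E^0)$ of the functions in $C_0^\infty(E)$ supported in $V$. Put $D:=\bigcup_VD(\E^{0,V})_b$. Let $\Dl$ be the space of all \emph{bounded} $u$ with $uf\in D$ for every $f\in C_0^\infty(E)$. We write
$$\Gamma(u):=\langle\widetilde A\nabla u,\nabla u\rangle,\qquad|J|_*^2:=\langle\widetilde A^{-1}J,J\rangle .$$

The following standard facts are used freely. The gradient extends to $D(\E^0)$ and $\Dl$, obeys the product and chain rules, and vanishes a.e.\ on level sets. We have $\E^0(u,u)=\int_E\Gamma(u)d\mu$. Each $f\in D(\E^{0,V})_b$ is the limit, a.e.\ and in $D(\E^0)$, of uniformly bounded smooth functions supported in $V$. So (\ref{div}) holds for $f\in D$, and for $u,f\in D$ we may put
$$\E(u,f):=\E^0(u,f)-\int_E\langle B,\nabla u\rangle f\,d\mu=\E^0(u,f)+\int_Eu\langle B,\nabla f\rangle d\mu .$$
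Applying \cite[I. Lemma 2.12]{MR} to the products $fu_n$, one also has:
\begin{itemize}
\item[(W)] If $u_n\in\Dl$ converge boundedly to $u$ and $\sup_n\int_E\Gamma(u_n)d\mu<\infty$, then $u\in\Dl$, $\nabla u_n\to\nabla u$ weakly in $L^2_{loc}$, and $\int_E\Gamma(u)d\mu\le\liminf_n\int_E\Gamma(u_n)d\mu$.
\end{itemize}

Let \Tt\ be the semigroup associated with (\ref{form}) in \cite[Section 3]{GT}. It is of the type considered in Section \ref{s2}. We need only the following properties of its construction, for which see \cite[Section 4, proof of Lemma 13]{GT} and \cite{St}. For each $V$ there is a sub-Markovian resolvent of contractions $(G^V_\alpha)_{\alpha>0}$ on $L^1(V,\mu)$ such that, for $0\le h\in L^1(E,\mu)_b$ and with $G_\alpha^Vh:=G_\alpha^V(h1_V)$:
\begin{itemize}
\item[(R1)] $u=G^V_\alpha h$ belongs to $D(\E^{0,V})_b$, and $\E(u,f)+\alpha(u,f)=(h,f)$ for all $f\in D(\E^{0,V})_b$.
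\item[(R2)] If $\overline V_n\subset V_{n+1}$ and $\bigcup_nV_n=E$, then $G^{V_n}_\alpha h$ increases to $G_\alpha h$.
\end{itemize}
We fix such a sequence $(V_n)$ and abbreviate $R_nh:=G^{V_n}_{1/n}h$, so that $R_nh$ increases to $Gh$. We also fix a smooth function $\vartheta$ with $\vartheta=0$ on $(-\infty,1]$ and $\vartheta=1$ on $[2,\infty]$, strictly increasing on $[1,2]$. The letter $C$ denotes constants that may change from line to line.

\begin{lem}\label{trunc}
Let $0\le h\in L^1(E,\mu)_b$, $j,n\ge1$ and $\chi:=\vartheta(R_jh/n)$. Then $\chi\in D$ and, with $C$ depending only on $\vartheta$,
$$\E^0(\chi,\chi)\le\frac Cn\|h\|_1,\qquad|\E(\chi,f)|\le\frac Cn\|h\|_1\|f\|_\infty\quad\text{for all }f\in D .$$
\end{lem}
The proof is given in Section \ref{s4}. Cut-off functions whose image under the generator is small in $L^1$ also appear in \cite[Theorem 18]{GT} and in \cite{PPS}.

\begin{defn}
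A flow is a pair $(u,J)$, where $u\in\Dl$ and $J$ is a measurable vector field, such that $\int_E(\Gamma(u)+|J|_*^2)d\mu<\infty$ and, for some $g\in L^1(E,\mu)$,
\begin{equation}\label{flow}
\int_E\langle J+uB,\nabla f\rangle d\mu=\int_Egf\,d\mu,\qquad f\in C_0^\infty(E).
\end{equation}
We call $g$ the source and $\int_Eg\,d\mu$ the strength of the flow.
\end{defn}
By approximation, (\ref{flow}) holds for all $f\in D$. For $k\in L^1(E,\mu)$ let
$$\|k\|_\sharp:=\sup\Big\{\int_Ekf\,d\mu\,:\,f\in D,\ |f|\le1,\ \E^0(f,f)\le1\Big\}\le\|k\|_1 .$$

\begin{theo}\label{char}
The following are equivalent:
\begin{itemize}
\item[(a)] \Tt\ is recurrent.
\item[(b)] There are $\chi_n\in D$ with $0\le\chi_n\le1$, $\chi_n\to1$ and
$$\lim_{n\to\infty}\big(\E^0(\chi_n,\chi_n)+\|\langle B,\nabla\chi_n\rangle\|_\sharp\big)=0 .$$
\item[(c)] Every flow has strength zero.
\end{itemize}
If they fail, there is a flow $(u,J)$ of strength one, with $u\ge0$, whose source $g$ is non-negative and has compact support. If $A$ is locally bounded, this $u$ also satisfies (\ref{flow}) with $A\nabla u$ in place of $J$.
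\end{theo}
\begin{proof}
(a)$\Rightarrow$(b). Take $0<h\in L^1(E,\mu)_b$. Since $\alpha G_\alpha h\to h$ as $\alpha\to\infty$, we have $Gh>0$, hence $Gh=\infty$. Choose $j(n)$ so that $\{R_{j(n)}h<2n\}$ has $h\mu$-measure at most $2^{-n}$, and let $\chi_n:=\vartheta(R_{j(n)}h/n)$. By the Borel--Cantelli lemma, $\chi_n\to1$. By Lemma \ref{trunc}, $\E^0(\chi_n,\chi_n)\le C/n$. For $f$ as in the definition of $\|\cdot\|_\sharp$, the same lemma and the sector condition give
$$\int_E\langle B,\nabla\chi_n\rangle f\,d\mu=\E^0(\chi_n,f)-\E(\chi_n,f)\le Cn^{-1/2}.$$

(b)$\Rightarrow$(c). Let $(u,J)$ be a flow with source $g$. The functions $u\chi_m$ lie in $D$, and there is $M$ such that $|u\chi_m|\le M$ and $\E^0(u\chi_m,u\chi_m)\le M^2$ for all $m$. Letting $m\to\infty$, we get $|\int_Eu\langle B,\nabla\chi_n\rangle d\mu|\le M\|\langle B,\nabla\chi_n\rangle\|_\sharp$. By (\ref{flow}),
$$\Big|\int_Eg\chi_n\,d\mu\Big|\le\Big(\int_E|J|_*^2d\mu\Big)^{1/2}\E^0(\chi_n,\chi_n)^{1/2}+M\|\langle B,\nabla\chi_n\rangle\|_\sharp\longrightarrow0 .$$

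(c)$\Rightarrow$(a), and the last assertions. Suppose that \Tt\ is not recurrent. Take $g$ from Lemma \ref{bounded} with $F_m=V_m$, and put $u_n:=R_ng$, $u:=Gg$. By (R1),
$$\E^0(u_n,u_n)=\E(u_n,u_n)\le(g,u_n)\le\|u\|_\infty .$$
So (W) shows that $u\in\Dl$ and $\int_E\Gamma(u)d\mu<\infty$. By the sector condition and the Riesz representation theorem, there are vector fields $J_n$ with $\int_E|J_n|_*^2d\mu\le K^2\|u\|_\infty$ and $\E^0(u_n,f)=\int_E\langle J_n,\nabla f\rangle d\mu$ for all $f\in C_0^\infty(E)$. For fixed $f$ and large $n$, (R1) reads
$$\int_E\langle J_n+u_nB,\nabla f\rangle d\mu+\frac1n(u_n,f)=(g,f).$$
A weak limit point $J$ of $(J_n)$ therefore satisfies (\ref{flow}). If $A$ is locally bounded, then $\E^0(u_n,f)\to\int_E\langle A\nabla u,\nabla f\rangle d\mu$ by (W).
\end{proof}

Thus the sufficient condition of \cite[Remark 15]{GT} becomes necessary once the $L^1$-norm in it is replaced by $\|\cdot\|_\sharp$.

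\begin{cor}
Recurrence is unaffected if $B$ is replaced by $\lambda B$, $\lambda\in\R\setminus\{0\}$. It is also unaffected if $A$ is replaced by a matrix that satisfies the standing assumptions and whose symmetric part lies between two positive multiples of $\widetilde A$.
\end{cor}
\begin{proof}
Use Theorem \ref{char}(c). In the first case replace $u$ by $u/\lambda$. In the second case the flows are the same.
\end{proof}

Irreducibility was not needed above. It can be read off from the symmetric part, through the condition
\begin{itemize}
\item[(I)] every $u\in\Dl$ with $\nabla u=0$ is constant.
\end{itemize}
This holds if $1/\varphi\in L^1_{loc}(O,dx)$ for a connected open set $O\subset E$ with $dx(E\setminus O)=0$, because then $\Dl\subset W^{1,1}_{loc}(O)$.

\begin{prop}\label{irr}
Under (I), \Tt\ is either transient, or recurrent and strictly irreducible.
\end{prop}
\begin{proof}
Let $0\le h\in L^1(E,\mu)_b$. Apply (W) to $\vartheta(R_jh/n)$, first as $j\to\infty$ and then as $n\to\infty$. By Lemma \ref{trunc}, $1_{\{Gh=\infty\}}$ lies in $\Dl$ and has gradient zero. So either $Gh<\infty$ a.e.\ or $Gh=\infty$ a.e.

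Now take $h>0$. In the first case \Tt\ is transient. In the second case the proof of (a)$\Rightarrow$(b) above applies, so \Tt\ is recurrent. If then $S$ is weakly invariant with $\mu(S)>0$, the function $G(h1_S)$ vanishes outside $S$ and is positive, hence infinite, on $S$. By the first paragraph, $\mu(E\setminus S)=0$.
\end{proof}

In particular, under (I) the pathwise conclusions of \cite[Proposition 11]{GT} apply to an associated right process whenever one of our criteria holds.

\subsection{Explicit conditions and their optimality}\label{s31}
Let $\rho\ge0$ be a continuous function on $E$ such that, for every $r>0$, the set $E_r:=\{\rho<r\}$ is relatively compact in $E$ and $(r-\rho)^+\in D$. The last property, which is also used in \cite{GT}, is automatic for locally Lipschitz $\rho$. Define $v_1,v_2$ by (\ref{v12}). These functions are non-decreasing, and $v_1',v_2'$ denote their a.e.\ derivatives. We write $\int_S^\infty=\infty$ if the integral over $S\cap[r_0,\infty)$ diverges for every $r_0$, with the convention $1/0=\infty$.

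\begin{theo}\label{main}
Each of the following conditions implies that \Tt\ is recurrent:
\begin{itemize}
\item[(V)] $\displaystyle\int^\infty_{\{r\,:\,v_2(r)\le\eps r^2\}}\frac{r}{v_1(r)}\,dr=\infty$ for every $\eps>0$,
\item[(V$'$)] $\displaystyle\int^\infty_{\{r\,:\,v_2'(r)\le\eps r\}}\frac{dr}{v_1'(r)}=\infty$ for every $\eps>0$.
\end{itemize}
In particular, \Tt\ is recurrent if $\int^\infty r\,dr/v_1(r)=\infty$ and $v_2(r)=o(r^2)$.
\end{theo}
\begin{proof}
Suppose that \Tt\ is not recurrent. Take the flow $(u,J)$ of strength one from Theorem \ref{char}, with source supported in $E_{r_0}$. Put $M:=1+\|u\|_\infty$, $\eps:=1/(8M)$ and $e(r):=\int_{E_r}|J|_*^2d\mu$. The function $e$ is non-decreasing and bounded. For $r_0\le s<r$, test (\ref{flow}) with
\begin{equation}\label{cut}
\chi:=\frac{(r-\rho)^+-(s-\rho)^+}{r-s},\qquad\nabla\chi=-\frac{1_{E_r\setminus E_s}}{r-s}\nabla\rho .
\end{equation}
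Since $\chi=1$ on the support of the source, we obtain
\begin{equation}\label{key}
1\le\frac{\sqrt{(v_1(r)-v_1(s))(e(r)-e(s))}}{r-s}+M\,\frac{v_2(r)-v_2(s)}{s(r-s)} .
\end{equation}

Take $s=r/2$. If $r\ge2r_0$ and $v_2(r)\le\eps r^2$, the last term is at most $1/2$, so
$$\frac r{v_1(r)}\le16\,\frac{e(r)-e(r/2)}r .$$
The integral of the right-hand side over $[2r_0,\infty)$ is at most $16\log2\cdot\sup e$. Hence (V) fails.

Letting $s\uparrow r$ in (\ref{key}) gives $1\le\sqrt{v_1'(r)e'(r)}+Mv_2'(r)/r$ for a.e.\ $r>r_0$. Where $v_2'(r)\le\eps r$, this yields $1/v_1'(r)\le4e'(r)$, which is integrable. Hence (V$'$) fails too.
\end{proof}

\begin{rem}\label{compare}
\begin{itemize}
\item[(a)] Condition (\ref{old}) implies (V). Indeed, suppose that (V) fails for some $\eps$. If $r\le n$ and $v_2(r)>\eps r^2$, then $r\le\sqrt{v_2(n)/\eps}$ and $r/v_2(r)\le1/(\eps r)$. Hence $a_n\le C+(2\eps)^{-1}\log(v_2(n)\vee1)$, which contradicts (\ref{old}).
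\item[(b)] The hypotheses $\int_E|B|_*^2d\mu<\infty$ and $\int^\infty dr/v_1'(r)=\infty$ of \cite{PPS} imply (V$'$). Indeed, with $q(r):=\int_{E_r}|B|_*^2d\mu$ we have $v_2'(r)\le r\sqrt{v_1'(r)q'(r)}$ a.e. So $1/v_1'\le q'/\eps^2$ is integrable over $\{v_2'(r)>\eps r\}$. Note that the proofs of Theorems \ref{char} and \ref{main} use only the calculus rules above and (R1), (R2). They therefore apply equally on a complete Riemannian manifold with smooth data, $\rho$ being the distance from a point.
\end{itemize}
\end{rem}

No upper bounds on $v_1$ and $v_2$ other than those covered by (V) can force recurrence.

\begin{theo}\label{optimal}
Let $d\ge2$, and let $W_1>0$ and $W_2\ge0$ be non-decreasing functions on $[1,\infty)$. The following are equivalent:
\begin{itemize}
\item[(a)] \Tt\ is recurrent for all $E,\varphi,A,B,\rho$ as above with $v_1\le W_1$ and $v_2\le W_2$ on $[1,\infty)$.
\item[(b)] $\displaystyle\int_{\{r\ge1\,:\,W_2(r)\le\eps r^2\}}\frac r{W_1(r)}\,dr=\infty$ for every $\eps>0$.
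\end{itemize}
If (b) fails, there is a transient example obeying these bounds with $E=\R^d$, $A$ the identity, $\rho(x)=|x|$, and smooth $\varphi>0$ and $B$.
\end{theo}
\begin{proof}
Condition (b) and the bounds imply (V). The example is constructed in Subsection \ref{c1}.
\end{proof}

We now turn to uniformly elliptic operators with respect to Lebesgue measure on $\R^d$. For $d\ge3$ they are always transient, by the domination principle \cite[Theorem 4]{GT}. For $d=1$ they are recurrent only if $B=0$ (see Subsection \ref{s32}). So the case of interest is
\begin{equation}\label{pl}
E=\R^2,\quad\varphi\equiv1,\quad\rho(x)=|x|,\quad A\text{ bounded and uniformly elliptic}.
\end{equation}
Here $\Dl=H^{1,2}_{loc}\cap L^\infty$. So $u\in\Dl$ is absolutely continuous on a.e.\ circle $\{|x|=r\}$, and we denote its maximum and minimum there by $M(r)$ and $m(r)$.

\begin{lem}\label{osc}
Assume (\ref{pl}) and that \Tt\ is not recurrent. Let $u$ be as in the last part of Theorem \ref{char}, and let $\omega_k$ be the mean value of $M-m$ over $(2^{k-1},2^k)$. Then $\sum_{k\ge1}(\omega_k^2+|\omega_{k+1}-\omega_k|)<\infty$.
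\end{lem}
The proof is given in Section \ref{s4}. It combines the maximum principle with the control of oscillations on circles by the energy. This classical device was applied to divergence free drifts in \cite{SSSZ}.

\begin{theo}\label{plane}
Assume (\ref{pl}), and let $W>0$ be non-decreasing on $[1,\infty)$. The following are equivalent:
\begin{itemize}
\item[(a)] \Tt\ is recurrent for every $B$ with $v_2\le W$ on $[1,\infty)$.
\item[(b)] There is no sequence $(w_k)_{k\ge0}$ such that
\begin{equation}\label{wk}
w_k\ge\frac{4^k}{W(2^k)}\ \text{ for all }k,\qquad\sum_{k\ge0}\big(w_k^2+|w_{k+1}-w_k|\big)<\infty .
\end{equation}
\end{itemize}
If (b) fails, \Tt\ is transient for some smooth $B$ with $v_2\le W$.
\end{theo}
\begin{proof}
The transient example is constructed in Subsection \ref{c2}. It remains to produce $(w_k)$ when $v_2\le W$ and \Tt\ is not recurrent. Take $(u,J)$ from Theorem \ref{char} and $\omega_k$ from Lemma \ref{osc}. The set
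$$T:=\{r\in(2^{k-1},2^k):M(r)-m(r)\le2\omega_k\}$$
has Lebesgue measure $|T|\ge2^{k-2}$. Let $\chi(x):=|T\cap(|x|,\infty)|/|T|$. The field $m(|x|)\nabla\chi$ is the gradient of a radial Lipschitz function with compact support, so $\int m(|x|)\langle B,\nabla\chi\rangle dx=0$ by (\ref{div}). For large $k$, (\ref{flow}) therefore gives
\begin{align*}
1&=\int\langle J,\nabla\chi\rangle dx+\int\big(u-m(|x|)\big)\langle B,\nabla\chi\rangle dx\\
&\le C\Big(\int_{\{|x|>2^{k-1}\}}|J|^2dx\Big)^{1/2}+16\,\omega_k4^{-k}W(2^k).
\end{align*}
The first term in the last line tends to $0$. Hence $w_k:=32\,\omega_k$ satisfies (\ref{wk}) after finitely many terms have been adjusted.
\end{proof}

\begin{cor}
Under (\ref{pl}), \Tt\ is recurrent if
$$\int_1^\infty\frac{r^3}{r^4+v_2(r)^2}\,dr=\infty .$$
If $W(r)/r^2$ is non-decreasing, then the bound $v_2\le W$ forces recurrence if and only if $\int_1^\infty r^3W(r)^{-2}dr=\infty$.
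\end{cor}
\begin{proof}
For non-decreasing $W$, the integral $\int_1^\infty r^3W(r)^{-2}dr$ converges if and only if $(4^k/W(2^k))_k$ is square summable. For the first claim, apply Theorem \ref{plane} with $W(r)=r^2+v_2(r)$. In the second claim this sequence is non-increasing, hence of finite variation.
\end{proof}

\begin{exam}\label{bv}
The variation in (\ref{wk}) cannot be omitted. Let $c_k:=\sum_{j\ge1}j^{-1}2^{-|k-j^3|}$ and $W:=4^k/c_k$ on $[2^k,2^{k+1})$. Then $W$ is non-decreasing and $\sum_kc_k^2<\infty$. A square summable majorant of $(c_k)$ is at least $1/j$ at $k=j^3$. For all large $j$ it must drop below $1/(2j)$ before $k=(j+1)^3$, so its variation is infinite. Thus $v_2\le W$ forces recurrence although $\int_1^\infty r^3W(r)^{-2}dr<\infty$.
\end{exam}

\subsection{Examples and counterexamples}\label{s32}
All examples below satisfy (I). By Theorem \ref{char} and Proposition \ref{irr}, transience therefore follows once we write down a flow of non-zero strength. For instance, let $E=\R$, $1/\varphi\in L^1_{loc}(\R,dx)$ and $B=b/\varphi$ with a constant $b\ne0$. Then $(\vartheta,0)$ is a flow of strength $-b$. So \Tt\ is transient for every such $\varphi$, which covers the one-dimensional counterexamples of \cite{GT}.

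\subsubsection{A counterexample for arbitrary volume bounds}\label{c1}
We complete the proof of Theorem \ref{optimal}. Suppose that the integral in (b) converges for some $\eps>0$. The flow will run to infinity along a tube. It is carried by the drift at the scales where $W_2$ permits this, and by thin channels of high conductivity at the other scales. Passing from one mode to the other costs little energy if the channels are numerous.

\medskip\noindent
{\it Step 1: the scales.} Let ${\cal S}:=\{0\}\cup\{k\ge1:W_2(2^k)\le\eps4^{k-1}\}$. For $k\in{\cal S}\setminus\{0\}$, the interval $[2^{k-1},2^k]$ lies in $\{W_2(r)\le\eps r^2\}$ and contributes at least $\frac38\,4^k/W_1(2^k)$ to the integral. Hence $\sum_{k\in{\cal S}}4^k/W_1(2^k)<\infty$. Define a smooth function $\Lambda>0$ on $(0,\infty)$ by
$$\frac1{\Lambda(s)}:=\sum_{k\in{\cal S}}\frac{2^k}{W_1(2^k)}\exp(-2^{-k}s).$$
Then $\int_0^\infty ds/\Lambda(s)<\infty$, and $\Lambda\le e^42^{-k}W_1(2^k)$ on $(0,2^{k+2}]$ for each $k\in{\cal S}$.

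Put $i_k:=0$ for $k\in{\cal S}$ and $i_k:=1$ otherwise. Define a smooth function $h:\R\to[0,1]$ by $h:=0$ on $(-\infty,2]$ and
$$h(s):=i_{k-1}+(i_k-i_{k-1})\,\vartheta(2^{1-k}s-1),\qquad2^k\le s\le2^{k+1},\ k\ge1 .$$
Its derivative is bounded. If $s\ge1$ and $h(s)<1$, then $s\in[2^k,2^{k+2}]$ for some $k\in{\cal S}$. If $h(s)>0$, then $s\in[2^k,2^{k+2}]$ for some $k\notin{\cal S}$, and for such $k$ we have $4^k\le4W_2(2^k)/\eps$. In each case consider the largest such $k$ with $2^k\le r$. This gives, for $r\ge1$,
\begin{equation}\label{budget}
\int_1^r(1-h)\Lambda\,ds\le CW_1(r),\qquad\int_0^r(sh+|h'|)\,ds\le CW_2(r).
\end{equation}

\medskip\noindent
{\it Step 2: the channels.} Let $\sigma\ge0$ be smooth and $1$-periodic, with support in $(0,\frac12)+\mathbb Z$ and $\int_0^1\sigma=1$. For integers $N\ge1$ put
$$X_N(y):=\int_0^y\sigma(Nt)1_{[0,1]}(t)dt,\qquad Y_N(y):=\int_0^y\sigma(Nt-\tfrac12)1_{[0,1]}(t)dt .$$
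These smooth functions equal $0$ for $y\le0$ and $1$ for $y\ge1$, and
$$0\le X_N',Y_N'\le\|\sigma\|_\infty,\qquad X_N'Y_N'=0,\qquad|X_N-Y_N|\le N^{-1}1_{[0,1]} .$$

Write $x=(s,y,z)\in\R\times\R\times\R^{d-2}$, and let $\varphi_0(x):=e^{-|x|^2}$. Fix $0\le\zeta\in C_0^\infty(\R^{d-2})$ with integral one; if $d=2$, omit $z$ and $\zeta$. Let $O_1,O_2,\dots$ be the finitely or infinitely many components of $\{h<1\}$. They are separated by intervals of length at least one. So there is a smooth, locally finite partition of unity $(\pi_j)$ on $\R$ with $\pi_j=1$ on $O_j$ and $\sum_j|\pi_j'|\le C$. On each $O_j$ the function $h'$ vanishes outside a bounded set, so we can choose $N_j$ with
\begin{equation}\label{Nj}
N_j^{-2}\int_{O_j\times[0,1]\times\R^{d-2}}\frac{h'(s)^2\zeta(z)^2}{\varphi_0(x)}\,dx\le2^{-j}.
\end{equation}
Put $X:=\sum_j\pi_j(s)X_{N_j}(y)$ and $Y:=\sum_j\pi_j(s)Y_{N_j}(y)$. On $\{h<1\}$ we have $\partial_sX=\partial_sY=0$ and $\partial_yX\,\partial_yY=0$. Moreover, $\nabla X$ is bounded and vanishes unless $0<y<1$.

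\medskip\noindent
{\it Step 3: the coefficients and the flow.} Take $P\in C_0^\infty(\R)$ with $P=1$ on $[0,1]$, and define smooth vector fields
\begin{align*}
b&:=\zeta(z)\,\big(h(s)P'(y),\ -h'(s)P(y),\ 0\big),\\
q=(q_1,q_2,0)&:=\zeta(z)\,\big(-\vartheta(s)(1-h(s))\partial_yY,\ h'(s)(X-Y),\ 0\big).
\end{align*}
Note that $q_1\le0$, and that $q_1=0$ for $s\le1$. Put
$$\varphi:=\varphi_0+\Lambda(s)|q_1|,\qquad B:=b/\varphi,\qquad u:=X,\qquad J:=q/\varphi .$$
Then $\varphi$ is smooth and positive, and $\dv b=0$. So the standing assumptions hold with $A$ the identity. By (\ref{budget}) and $W_1\ge W_1(1)>0$,
$$v_1(r)=\int_{\{|x|<r\}}\varphi\,dx\le CW_1(r),\qquad v_2(r)=\int_{\{|x|<r\}}|\langle b,x\rangle|\,dx\le CW_2(r).$$

Since $\vartheta=1$ where $h'\ne0$ and $h=0$ where $\vartheta'\ne0$, we find
$$\dv q=\zeta\,(h'\partial_yX-\vartheta'\partial_yY),\qquad\dv(ub)=\langle b,\nabla X\rangle=-\zeta h'\partial_yX .$$
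Hence $-\dv(q+ub)=\zeta\vartheta'\partial_yY$, which has compact support and integral one. Furthermore $q_1\nabla u=0$, so $\int|\nabla u|^2d\mu\le C\int\varphi_0\,dx<\infty$. Finally, $h'=0$ on $\{h=1\}$, and (\ref{Nj}) gives
$$\int|J|^2d\mu\le\int\frac{|q_1|}{\Lambda}\,dx+\int\frac{q_2^2}{\varphi_0}\,dx\le\int_0^\infty\frac{ds}{\Lambda(s)}+\sum_j2^{-j}<\infty .$$
So $(u,J)$ is a flow of strength one, and \Tt\ is transient. Dividing $\varphi$ by a large constant while keeping $B$, $u$ and $J$, we achieve $v_1\le W_1$ and $v_2\le W_2$. \hfill$\Box$

\subsubsection{A counterexample in the plane}\label{c2}
We complete the proof of Theorem \ref{plane}. Let $(w_k)$ satisfy (\ref{wk}). Put $\overline w(t):=w_k$ for $k\log2\le t<(k+1)\log2$, and $\overline w(t):=0$ for $t<0$. This function is square integrable and has finite variation measure $|d\overline w|$. Define smooth positive functions on $\R$ by
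$$w:=\overline w*\sech,\qquad p:=w^2+|d\overline w|*\sech,\qquad\delta:=w^2/p\le1 .$$
Then $w$ is bounded, $\overline w\le Cw$, and $p$ is integrable. Since $|\sech'|\le\sech$,
$$|w'|\le w,\qquad|w'|\le p,\qquad|p'|\le2p,\qquad|\delta'|\le4\delta .$$

Use the coordinates $x=e^t(\cos\theta,\sin\theta)$, $|\theta|\le\pi$, and put $\xi:=\theta/\delta(t)$. Choose $U,P\in C_0^\infty((-1,1))$ with $\int UP'=1$. Define two functions and a one-form by
$$u:=\vartheta(t)w(t)U(\xi),\qquad H:=\frac{\vartheta(t)P(\xi)}{w(t)},\qquad\gamma:=\vartheta(t)\frac{w'(t)}{w(t)}U(\xi)P(\xi)\,dt .$$
They vanish near the origin and near $\theta=\pm\pi$, so they are smooth on $\R^2$. For $t\ge2$,
\begin{equation}\label{closed}
u\,dH+\gamma=U(\xi)P'(\xi)\,d\xi .
\end{equation}
This form is closed and has integral one over circles about the origin.

Let $B:=(-\partial_2H,\partial_1H)$ and $J:=(-\gamma_2,\gamma_1)$, where $\gamma=\gamma_1dx_1+\gamma_2dx_2$. Then $\dv B=0$ and $-\dv(J+uB)\,dx_1\wedge dx_2=d(u\,dH+\gamma)$. By (\ref{closed}) and Stokes' theorem, this has compact support and integral one. By conformal invariance,
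$$\int(|\nabla u|^2+|J|^2)dx\le C\int_1^\infty\Big(w^2\delta+\frac{w^2}\delta+\frac{\delta\,w'^2}{w^2}\Big)dt\le3C\int_1^\infty p\,dt<\infty .$$
So $(u,J)$ is a flow of strength one, whatever the uniformly elliptic matrix $A$.

It remains to estimate $v_2$. We have $|\langle B,x\rangle|=|\partial_\theta H|$, and $1/w(\tau)\le e^{t-\tau}/w(t)$ for $\tau\le t$. Hence, for $t\ge0$,
$$v_2(e^t)\le C\int_0^t\frac{e^{2\tau}}{w(\tau)}\,d\tau\le\frac{Ce^{2t}}{w(t)}\le CW(e^t),$$
where the last step uses (\ref{wk}). Replacing $B$ by $B/C$ and $u$ by $Cu$ gives $v_2\le W$. \hfill$\Box$

\subsubsection{Muckenhoupt weights}\label{c3}
Let $E=\R^d$, $d\ge2$, let $A$ be the identity, and let $\rho(x)=|x|$. As always, (C) is assumed. The next criterion is quadratic in the drift, like the second moment condition of \cite{GL} for planar cycle random walks.

\begin{prop}\label{muck}
Let $\varphi$ be a Muckenhoupt ${\cal A}_2$-weight and put
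$$v_3(r):=\int_{\{|x|<r\}}\big(1+\langle B,x\rangle^2\big)d\mu .$$
If $\int_1^\infty r\,dr/v_3(r)=\infty$, then \Tt\ is recurrent.
\end{prop}
\begin{proof}
Otherwise take $(u,J)$ from Theorem \ref{char}. The measure $\mu$ is doubling and supports the $L^2$-Poincar\'e inequality on balls \cite{FKS}. Since $d\ge2$, the annulus $\{r/2\le|x|\le r\}$ can be covered by a chain of boundedly many overlapping balls of radius $r/8$ centered in it. Hence there is a constant $c_r$ with
$$\int_{\{r/2\le|x|\le r\}}(u-c_r)^2d\mu\le Cr^2\int_{\{r/4<|x|<2r\}}|\nabla u|^2d\mu .$$
Test (\ref{flow}) with the function (\ref{cut}) for $s=r/2$. By (\ref{div}) we may replace $u$ by $u-c_r$. For large $r$, the Cauchy--Schwarz inequality gives
$$1\le\frac{C\,v_3(r)}{r^2}\int_{\{r/4<|x|<2r\}}(|J|^2+|\nabla u|^2)d\mu .$$
Multiplying by $r/v_3(r)$ and integrating, we find $\int_1^\infty r\,dr/v_3(r)<\infty$.
\end{proof}

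(a) Suppose that $\varphi\in{\cal A}_2$ and that $\langle B,x\rangle$ is bounded for large $|x|$. Then \Tt\ is recurrent if and only if $\int_1^\infty r\,dr/v_1(r)=\infty$. Sufficiency is Proposition \ref{muck}, and necessity is shown in \cite[3.2.3(b)]{GT}. For ${\cal A}_1$-weights in the plane, where $v_1(r)\le Cr^2$, boundedness thus replaces the condition $\langle B,x\rangle=O(|x|^{-2})$ of \cite[3.2.3(a)]{GT}.

\medskip
(b) Let $\varphi(x)=|x|^\eta$ with $\kappa:=d+\eta>0$. Then (C) and (I) hold, and $v_1(r)=Cr^\kappa$. There are three cases.
\begin{itemize}
\item[(b1)] If $\kappa>2$, then \Tt\ is transient for every $B$. Indeed, $u=0$ and $J=\vartheta(|x|)|x|^{-\kappa}x$ form a flow of non-zero strength.
\item[(b2)] If $\kappa=2$ and $\langle B,x\rangle=O(\sqrt{\log|x|})$ at infinity, then \Tt\ is recurrent. This follows from Proposition \ref{muck}, since $\varphi\in{\cal A}_2$ and $v_3(r)=O(r^2\log r)$.
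\item[(b3)] If $\kappa<2$ and $\langle B,x\rangle=o(|x|^{2-\kappa})$ at infinity, then \Tt\ is recurrent by Theorem \ref{main}.
\end{itemize}
In (b2) the power $1/2$ of the logarithm cannot be increased, and in (b3) $o$ cannot be replaced by $O$. To see this, let $\beta>1/2$ if $\kappa=2$ and $\beta=0$ if $\kappa<2$. Write $r=|x|$ and $Z=x_1/r$. Let $f$ be smooth with $f(r)=0$ for $r\le1$ and $f(r)=(\log r)^\beta$ for $r\ge2$, and define $B$ by
$$\varphi B:=r^{-d}f(r)Z\,x+\frac{r^{3-d}f'(r)}{d-1}\nabla Z .$$
This field is divergence free, because $\langle\nabla Z,x\rangle=0$ and $\Delta Z=-(d-1)Z/r^2$. Moreover $|B|=O(r^{1-\kappa}(\log r)^\beta)$. Choose smooth $u$ and $J$ that vanish near the origin and satisfy, for $r\ge2$,
$$u=\frac Zf,\qquad\varphi J=-\frac{r^{3-d}f'}{(d-1)f}\,Z\nabla Z .$$
For $r\ge2$ we then have $\varphi(J+uB)=r^{-d}Z^2x$, which is divergence free and has non-zero flux through spheres. The energy is at most
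$$C+C\int_2^\infty\Big(\frac{r^{\kappa-3}}{(\log r)^{2\beta}}+\frac{\beta^2r^{1-\kappa}}{(\log r)^2}\Big)dr<\infty .$$
So \Tt\ is transient.

In particular, for $d=2$ and $\varphi\equiv1$, the bound $|B(x)|=O((\log|x|)^\beta/|x|)$ forces recurrence exactly when $\beta\le1/2$. For comparison, it implies square integrability at infinity only when $\beta<-1/2$.

\section{Proofs of Lemmas \ref{trunc} and \ref{osc}}\label{s4}
\begin{proof}(of Lemma \ref{trunc})
Let $\Phi\in C^\infty(\R)$ with $\Phi(0)=0$, let $u\in D$ and let $f\in C_0^\infty(E)$. We claim that
\begin{align}
\E(u,\Phi(u))&=\int_E\Phi'(u)\Gamma(u)\,d\mu,\label{ch1}\\
\E(\Phi(u),f)&=\E(u,\Phi'(u)f)-\int_Ef\,\Phi''(u)\Gamma(u)\,d\mu .\label{ch2}
\end{align}
For $u\in C_0^\infty(E)$ these follow from (\ref{div}) and the identity $\langle A\nabla u,\nabla u\rangle=\Gamma(u)$. In general, approximate $u$ a.e.\ and in $D(\E^0)$ by uniformly bounded smooth functions $u_l$ supported in a fixed compact set. Then $\Phi(u_l)\to\Phi(u)$ and $\Phi'(u_l)f\to\Phi'(u)f$ in the same sense, and $\Gamma(u_l)\to\Gamma(u)$ in $L^1(E,\mu)$. So all terms converge, by the sector condition and since $B\in L^2_{loc}$.

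Now let $u:=R_jh\ge0$, $V:=V_j$ and $\alpha:=1/j$. Take a smooth non-decreasing $\Psi\le3n$ with $\Psi(s)=s$ on $[0,2n]$. By (\ref{ch1}) and (R1),
\begin{equation}\label{level}
\int_{\{u\le2n\}}\Gamma(u)\,d\mu\le\E(u,\Psi(u))\le(h,\Psi(u))\le3n\|h\|_1 .
\end{equation}
Since $\Gamma(\chi)=n^{-2}\vartheta'(u/n)^2\Gamma(u)$, this proves the first estimate.

As $\vartheta'(0)=0$, the function $\vartheta'(u/n)f$ lies in $D(\E^{0,V})_b$ for every $f\in C_0^\infty(E)$, whether or not $f$ is supported in $V$. So (\ref{ch2}) and (R1) give $\E(\chi,f)=\int_Ekf\,d\mu$ with
$$k:=\frac1n\vartheta'(u/n)(h-\alpha u)-\frac1{n^2}\vartheta''(u/n)\Gamma(u).$$
By $\|\alpha u\|_1\le\|h\|_1$ and (\ref{level}), we have $\|k\|_1\le C\|h\|_1/n$. The identity $\E(\chi,f)=\int_Ekf\,d\mu$ extends to $f\in D$ by approximation, which proves the second estimate.
\end{proof}

\begin{proof}(of Lemma \ref{osc})
For a.e.\ $r$, the oscillation $M(r)-m(r)$ is at most the integral of $|\nabla u|$ over the circle of radius $r$. Hence
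$$\omega_k^2\le C\int_{\{2^{k-1}<|x|<2^k\}}|\nabla u|^2dx,$$
and so $\sum_k\omega_k^2<\infty$.

Let the source $g$ be supported in $\{|x|<r_0\}$, and let $\lambda\in\R$. We claim that $T:=\{r>r_0:M(r)\le\lambda\}$ is an interval up to a null set. Suppose that $r_0<r_1<r_2<r_3$, and that $T_1:=T\cap(r_0,r_1)$ and $T_2:=T\cap(r_2,r_3)$ have positive measure. Put
$$\psi(x):=\int_0^{|x|}\Big(\frac{1_{T_1}}{|T_1|}-\frac{1_{T_2}}{|T_2|}\Big)dr,\qquad z:=(u-\lambda)^+ .$$
Then $\psi\ge0$ is Lipschitz with compact support, $\psi=1$ on $\{r_1\le|x|\le r_2\}$, $g\psi=0$ and $z\nabla\psi=0$. Hence $f:=z\psi\in D$ and $\nabla f=\psi\nabla z$. By the last assertion of Theorem \ref{char} and (\ref{div}),
\begin{align*}
0=\int\langle A\nabla u+uB,\nabla f\rangle dx
&=\int\psi\,\Gamma(z)\,dx+\int\big\langle B,\nabla\big(\psi(\tfrac12z^2+\lambda z)\big)\big\rangle dx\\
&=\int\psi\,\Gamma(z)\,dx .
\end{align*}
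Thus $\nabla f=0$, and so $f=0$. This means that $M\le\lambda$ a.e.\ on $(r_1,r_2)$, which proves the claim. The same argument with $z=(\lambda-u)^+$ shows that $\{r>r_0:m(r)\ge\lambda\}$ is an interval up to a null set.

Consider only those $k$ with $2^{k-1}\ge r_0$. Let $\tau_k(\lambda)\in[0,1]$ be the proportion of $(2^{k-1},2^k)$ on which $M\le\lambda$. By the claim, $\tau_k(\lambda)$ first increases and then decreases in $k$, so its variation is at most $2$. The mean value of $M$ over $(2^{k-1},2^k)$ equals $\int_0^{\|u\|_\infty}(1-\tau_k(\lambda))d\lambda$. So the sequence of these mean values has variation at most $2\|u\|_\infty$. The same holds for $m$, and therefore $\sum_k|\omega_{k+1}-\omega_k|<\infty$.
\end{proof}

\end{document}
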